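\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nodal radial solutions of a planar Trudinger--Moser problem: finiteness, pairing, and exact multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\lambda<1$. We count the radial solutions of
\[
-\Delta U+U=\lambda Ue^{U^2}\ \text{ in }\R^2,\qquad U(0)>0,\qquad U(x)\to0\ \text{ as }|x|\to\infty .
\]
If the nonlinearity is replaced by a power, there is exactly one solution with $k$ nodes for every $k$. We show that critical exponential growth changes this picture. Every solution of the initial value problem with large height has exactly one zero and does not decay, as conjectured by Majdoub, and there are only \textit{finitely many} radial solutions for each $\lambda$. Given $k\ge1$, the problem has \textit{no} solution with $k$ nodes for $\lambda$ small, \textit{exactly two} for $\lambda$ close to $1$, and an \textit{even} number of them for all but finitely many $\lambda$. The least value $\lambda_k$ for which they exist satisfies $c/k\le1-\lambda_k\le C/k$. The proofs rely on shooting, two rescalings, and estimates for the Liouville bubble and its derivative with respect to the height.
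\end{abstract}

\section{Introduction}

This paper deals with sign-changing radial solutions of scalar field equations
\[
-\Delta U=g(U)\quad\text{in }\R^2 .
\]
For odd nonlinearities of subcritical growth, under the usual conditions, there are infinitely many radial solutions \cite{BGK}. For power-like $g$ the number of nodes can be prescribed \cite{MTW}. Berestycki and Lions \cite{BL} conjectured that, for suitable classes of $g$, this number determines the solution up to sign. This is now known for pure powers, see \cite{Ta} in dimension at least three and \cite{CGY,ZZ} in the plane, and it fails for some specially constructed nonlinearities \cite{CGH}. Far less is known when $g$ has critical growth in the sense of Trudinger and Moser.

We consider the model problem of this type:
\[
\begin{cases}
-\Delta U+U=\lambda Ue^{U^2}&\text{in }\R^2,\\
U(x)\to0&\text{as }|x|\to\infty,
\end{cases}
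\leqno{(P_\lambda)}
\]
where $0<\lambda<1$. A \textit{$k$-node solution} is a classical radial solution with $U(0)>0$ and exactly $k$ zeros in $|x|>0$. It is \textit{nondegenerate} if the linearized equation has no bounded radial solution other than $0$. We write $n_k(\lambda)$ for the number of $k$-node solutions.

Setting $\omega:=(1-\lambda)/\lambda$ and $U(x)=u(\sqrt\lambda\,|x|)$, we are led to
\[
\begin{cases}
u''+\frac1ru'+f_\omega(u)=0,& f_\omega(u):=u(e^{u^2}-1-\omega),\\
u(0)=\alpha>0,\quad u'(0)=0.
\end{cases}
\leqno{(Q_\omega)}
\]
Its decaying solutions are the profiles of the radial standing waves of frequency $\omega$ of $i\psi_t+\Delta\psi+(e^{|\psi|^2}-1)\psi=0$. We call $\alpha$ the \textit{height} of $u$, and $N(\alpha,\omega)$ denotes the number of zeros of $u$. The known results closest to ours are the following, see \cite{AMS,RS} for (i), \cite[Section 4]{Ma} for (ii), and \cite{Kw,CGY,ZZ} for (iii).

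\begin{theorem}\label{known}\strut
\begin{enumerate}
\item $(P_\lambda)$ has a positive solution.
\item Assume that $N(\alpha,\omega)>k$ for some $\alpha$ and $N(\alpha,\omega)\le k$ for all large $\alpha$. Then $(P_\lambda)$ has two radial solutions, positive at the origin, with at most $k$ nodes.
\item For each $j\ge0$ the equation $-\Delta v+v=v^3$ in $\R^2$ has exactly one decaying radial solution $v_j$ with $j$ nodes and $a_j:=v_j(0)>0$.
\end{enumerate}
\end{theorem}

Uniqueness of the positive solution is discussed in \cite{Ma,CZZ} and is not considered here. Regarding nodal solutions, Majdoub \cite[Conjectures 6.2--6.4]{Ma} was led by formal asymptotics and numerical experiments to the following predictions:
\begin{itemize}
\item[(I)] $N(\alpha,\omega)=1$ for all large $\alpha$;
\item[(II)] nodal radial solutions exist only when $\lambda$ is above a threshold in $(0,1)$;
\item[(III)] for $k\ge1$ the $k$-node solutions are nondegenerate and occur in pairs, so that the Berestycki--Lions uniqueness property fails.
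\end{itemize}
Neither hypothesis of Theorem \ref{known}(ii) is verified in \cite{Ma}, and the existence of nodal solutions is left open there. Our first result proves (I).

\begin{theorem}[Large heights and finiteness]\label{tfin}
For every compact set $K\subset(0,\infty)$ there is $A>0$ such that, for $\omega\in K$ and $\alpha\ge A$, the solution of $(Q_\omega)$ has exactly one zero and does not tend to $0$. Moreover, $(P_\lambda)$ has only finitely many radial solutions for each $\lambda\in(0,1)$.
\end{theorem}

Thus the multiplicity theorem of \cite{BGK} does not extend to critical growth. To count the solutions for $\lambda$ near $1$, we set $\eps:=\sqrt\omega$ and $u(r)=\eps v(\eps r)$, which gives
\[
\begin{cases}
v''+\frac1rv'+g_\omega(v)=0,& g_\omega(v):=v\Big(\dfrac{e^{\omega v^2}-1}{\omega}-1\Big),\\
v(0)=a>0,\quad v'(0)=0,
\end{cases}
\leqno{(R_\omega)}
\]
with $a=\alpha/\eps$. The function $g_\omega(v)$ is entire in $(\omega,v)$, and $g_0(v)=v^3-v$. One $k$-node solution is a perturbation of $v_k$. A second one comes from infinity. It consists of a concentrated bubble placed on top of $-v_{k-1}$.

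\begin{theorem}[Exact multiplicity]\label{texact}
For each $k\ge1$ there is $\overline\lambda_k<1$ such that $(P_\lambda)$ has exactly two $k$-node solutions $U_{1,\lambda}$, $U_{2,\lambda}$ for $\overline\lambda_k<\lambda<1$. Both are nondegenerate. With $t:=\sqrt{1-\lambda}$, we have as $\lambda\to1^-$:
\begin{enumerate}
\item $U_{1,\lambda}(0)\sim a_k\,t$, and $t^{-1}U_{1,\lambda}(\cdot/t)\to v_k$ in $C^1_{loc}(\R^2)$;
\item $U_{2,\lambda}(0)\sim\dfrac{4|\log t|}{a_{k-1}\,t}$, and $t^{-1}U_{2,\lambda}(\cdot/t)\to-v_{k-1}$ in $C^1_{loc}(\R^2\setminus\{0\})$.
\end{enumerate}
\end{theorem}

The last result concerns the whole range of $\lambda$.

\begin{theorem}\label{tmain}
There are numbers $0<\lambda_1<\lambda_2<\dots<1$ and $c,C>0$ such that the following holds for every $k\ge1$:
\begin{enumerate}
\item (Nonexistence) $n_k(\lambda)=0$ for $\lambda<\lambda_k$. In particular, $(P_\lambda)$ has no nodal radial solution for $\lambda<\lambda_1$. At $\lambda=\lambda_k$ there are $k$-node solutions, and all of them are degenerate.
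\item (Existence) $n_k(\lambda)\ge2$ if $1-\lambda\le c/k$, and $c/k\le1-\lambda_k\le C/k$.
\item (Pairing) Outside a finite subset of $(0,1)$, the function $n_k$ is locally constant and takes even values.
\end{enumerate}
\end{theorem}

\begin{rem}\strut
\begin{enumerate}
\item Theorem \ref{texact} proves (III) for each $k$ and $\lambda$ close to $1$. The pairs are nested, since $a_0<a_1<\cdots$. Theorem \ref{tmain}(iii) proves the pairing for all but finitely many $\lambda$. By Theorem \ref{tmain}(i), nondegeneracy cannot hold for every $\lambda$.
\item Predictions (II) and (III) are not completely settled. We do not prove that $n_k(\lambda)>0$ for \textit{every} $\lambda>\lambda_k$, nor that the solutions are nondegenerate for $\lambda_k<\lambda\le\overline\lambda_k$.
\item The analogue of Theorem \ref{tmain}(i) in a small disc is due to Adimurthi and Yadava \cite{AY}. Nodal solutions in a disc that blow up over a nontrivial weak limit, for perturbed critical nonlinearities, are studied in \cite{GN,Na}.
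\item The scheme behind Theorem \ref{texact} is to classify the limits after rescaling and to prove local uniqueness near each of them. It is used, for instance, in \cite{KRQU} for an indefinite Robin problem.
\end{enumerate}
\end{rem}

Section \ref{sshoot} contains the shooting analysis of $(R_\omega)$. Large heights are treated in Section \ref{slarge}, where Theorem \ref{tfin} is proved. Theorem \ref{texact} is proved in Section \ref{sexact} and Theorem \ref{tmain} in Section \ref{sglobal}.

\subsubsection*{Notation}
\begin{itemize}
\item $\eps:=\sqrt\omega$, $\kappa:=1+\omega$ and $\tau^+:=\max\{\tau,0\}$.
\item $F_\omega$ and $G_\omega$ are the primitives of $f_\omega$ and $g_\omega$ that vanish at $0$. For $\omega>0$, $\theta$ is the positive zero of $F_\omega$.
\item $E$ is the energy of the solution at hand, that is, $\frac12u'^2+F_\omega(u)$ or $\frac12v'^2+G_\omega(v)$. Thus $E'=-u'^2/r$ and $(r^2E)'=2rF_\omega(u)$, and similarly for $v$.
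\item $w:=\partial_\alpha u$, and $v(\cdot;a)$ is the solution of $(R_0)$ with height $a$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Shooting analysis of $(R_\omega)$}\label{sshoot}

We call a solution \textit{trapped} if $E<0$ at some point. Beyond that point it stays away from $0$. At a critical point of $v$ with $E>0$ we have $G_\omega(v)>0$, so $|v|$ has a strict local maximum there.

The next lemma is contained in \cite[Propositions 2.1--2.4]{Ta}, see also \cite[Section 4]{Ma}. Those results hold in every real dimension greater than $1$. They apply to any odd $C^1$ function $g$ with a unique positive zero $\zeta$, provided $g'(0)<0<g'(\zeta)$ and the primitive of $g$ has a positive zero.

\begin{lem}[Dichotomy]\label{ldich}
Let $\omega\ge0$. The solution $v$ of $(R_\omega)$ is global and has finitely many zeros, all simple. If it is not trapped, then $E>0$ everywhere, $v\to0$ and $v'/v\to-1$ as $r\to\infty$.
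\end{lem}

Without the linear term the behavior is different.

\begin{lem}[Oscillation]\label{losc}
Nontrivial solutions on $[0,\infty)$ of $z''+\frac1rz'+z^3=0$ and of $z''+\frac1rz'+f_0(z)=0$ have infinitely many zeros, all simple.
\end{lem}

\begin{proof}
Suppose $z>0$ for large $r$. As a function of $t=\log r$, $z$ is eventually concave and positive, hence nondecreasing. Then $z_{tt}\le-ce^{2t}$ for large $t$, which contradicts $z>0$. The zeros are simple by uniqueness.
\end{proof}

We now describe the solutions near a decaying one. The data are taken at a positive radius, because some of the solutions to be considered have a bubble at the origin.

\begin{lem}[Crossing]\label{lcross}
Let $\bar v$ be a decaying solution of $(R_{\bar\omega})$ with $j$ zeros, $\bar\omega\ge0$, and let $\bar v>0$ on $[0,\rho]$, $\rho>0$. There is a real analytic function $D$ near $(\bar v(\rho),\bar v'(\rho),\bar\omega)$ with the following properties. Let $v$ solve the equation in $(R_\omega)$ on $[\rho,\infty)$, with $\omega\ge0$ and $(v(\rho),v'(\rho),\omega)$ near this point, and evaluate $D$ at these data.
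\begin{enumerate}
\item If $D=0$, then $v$ decays and has $j$ zeros.
\item If $D<0$ (resp.\ $D>0$), then $v$ is trapped and has $j$ (resp.\ $j+1$) zeros.
\item Let $D=0$ and let $y$ solve the equation linearized at $v$. The derivative of $D$ in the direction $(y(\rho),y'(\rho),0)$ vanishes if and only if $y$ is bounded. It is positive if $y$ is unbounded and $yv<0$ for large $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying all solutions by $(-1)^j$, we may assume that $\bar v>0$ for large $r$. Put $h_\omega(v):=g_\omega(v)+v$. Fix $\mu>0$ such that $|h_\omega'(v)|\le\frac14$ for $|v|\le2\mu$ and $|\omega-\bar\omega|\le1$. Fix $L>\rho$ such that $0<\bar v<\mu$ on $[L,\infty)$. For nearby data, $v$ has $j$ zeros in $[\rho,L]$ and $0<v(L)<\mu$.

Let $\mathcal K$ be the radial Green operator of $-\Delta+1$ in $\{r>L\}$ with the Dirichlet condition. It has norm at most $1$ on the space of continuous functions vanishing at infinity. For $|s|<\mu$, the map
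\[
\varphi\mapsto sK_0/K_0(L)+\mathcal Kh_\omega(\varphi)
\]
is a contraction of the closed ball of radius $2\mu$, where $K_0$ is the modified Bessel function. Its fixed point $\varphi(\cdot;s,\omega)$ is analytic in $(s,\omega)$ by the implicit function theorem. It is a decaying solution with $\varphi(L)=s$. Since $(r\varphi')'=rq\varphi$ with $q\ge\frac34$, we have $\varphi>0>\varphi'$ for $s>0$. Define
\[
D:=\varphi'(L;v(L),\omega)-v'(L).
\]
It vanishes for $\bar v$, and $D=0$ implies $v=\varphi$ on $[L,\infty)$. This gives (i).

Let $D\neq0$. The difference $\chi:=v-\varphi$ satisfies $\chi(L)=0$ and $\chi'(L)=-D$. As long as $|v|\le2\mu$, it solves $(r\chi')'=rq\chi$ with $q\ge\frac34$. Hence $\chi$ is strictly monotone there, and $|v|$ reaches $2\mu$ at a first point $r_e>L$. If $D<0$, then $v>\varphi>0$ on $(L,r_e]$. If $D>0$, then $v$ decreases strictly to $-2\mu$ and has one zero in $(L,r_e)$.

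By continuous dependence, $r_e\to\infty$ as the data approach those of $\bar v$. The energy bounds $|v'|$, so $|v|\ge\mu$ on $[r_e-c,r_e]$. As $G_\omega(v)\le-\frac38v^2$ on $[L,r_e]$, we get
\[
r_e^2E(r_e)\le L^2E(L)-\tfrac34\int_L^{r_e}rv^2\,dr\le C-cr_e<0
\]
in a small enough neighborhood. This proves (ii).

Finally, $\partial_s\varphi$ is a decaying solution of the linearized equation that equals $1$ at $L$. The solution $y-y(L)\partial_s\varphi$ vanishes at $L$, and its slope there is minus the derivative of $D$ in (iii). If this slope is nonzero, the solution is monotone and unbounded. This proves (iii).
\end{proof}

Composing $D$ with the solution map, we obtain an analytic function $d(a,\omega)$ near each decaying solution of $(R_\omega)$. For $\omega>0$ we also regard $d$ as a function of $(\alpha,\omega)$. Its zeros are the nearby decaying solutions, all with the same number $j$ of nodes. Such a solution is nondegenerate if and only if $\partial_ad\neq0$. Nearby solutions have $j$ or $j+1$ zeros. Trapped solutions form an open set, on which the number of zeros is locally constant. In particular, $N$ is locally bounded for $\omega>0$.

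We need Theorem \ref{known}(iii) together with nondegeneracy, compare \cite[Section 6]{ZZ}. We include a short proof. It linearizes functions of Peletier--Serrin and Pucci--Serrin type \cite{PeS,PuS}, which are also the tools of \cite{CGY}.

\begin{prop}[The cubic equation]\label{pcubic}
The decaying solutions of $(R_0)$ have heights $a_0<a_1<\cdots$, where $v_j=v(\cdot;a_j)$ has $j$ zeros. At each of them $\partial_ad>0$.
\end{prop}

\begin{proof}
Write $g=g_0$ and $G=G_0$, so that $G\le0$ exactly when $|v|\le\sqrt2$. Let $v$ be a decaying solution and $y:=\partial_av$. Set
\begin{gather*}
W:=r^2(v'y'+g(v)y),\qquad X:=ry/v',\\
S:=W-2G(v)X,\qquad Z:=W+2\tfrac Gg(v)\,ry'.
\end{gather*}
Wherever these are defined, direct computation gives
\begin{gather}
W'=2rg(v)y,\qquad (X/r^2)'=\frac{W}{r^3v'^2},\qquad Z'=\frac2r\Big(\frac Gg\Big)'(v)\,W,\label{id1}\\
X'=\frac{S+(v'^2+2E)X}{rv'^2},\qquad S'=-2G(v)X'.\label{id2}
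\end{gather}
Since $E>0$, we have $v'\ne0$ where $|v|\le\sqrt2$. By \eqref{id2}, the conditions $X>0$ and $S>0$ persist, and $S$ is nondecreasing, as long as $|v|\le\sqrt2$.

Let $\xi$ be a critical point of $v$. After changing the signs of $v$ and $y$, assume $v(\xi)>\sqrt2$. Let $r_-$ and $r_+$ be the endpoints of the component of $\{v>\sqrt2\}$ containing $\xi$, with $r_-=0$ if $\xi=0$. If $\xi>0$, assume inductively that $X,S>0$ from the preceding zero of $v$ up to $r_-$. We show that $X,S>0$ at some point after $\xi$ where $1\le v\le\sqrt2$.

\textit{Step 1: $W>0$ on $(r_-,r_+]$.} If $\xi=0$, then $W(0)=Z(0)=0$ and $W>0$ for small $r>0$. Otherwise $W=Z=S>0$ at $r_-$. By \eqref{id1}, $X/r^2$ and $W$ then increase on $[r_-,\xi)$, so $y>0$ and $W>0$ on $[r_-,\xi]$.

Suppose that $W$ has a first zero $r_1\in(\xi,r_+]$. The function $G/g=\frac v4\big(1-\frac1{v^2-1}\big)$ is increasing for $v>1$, so $Z(r_1)>0$. On the other hand, $W'(r_1)\le0$ gives $y(r_1)\le0$. Then $v'y'=-g(v)y\ge0$ at $r_1$, so $y'(r_1)\le0$ and $Z(r_1)\le0$. This is a contradiction.

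\textit{Step 2.} We have
\[
\big(r(v'y-(v-1)y')\big)'=r(v-1)^2(2v+1)y .
\]
Integrating over the component of $\{v>1\}$ containing $\xi$, we see that $y$ cannot be positive on all of it. So $y$ has a first zero $\tau>\xi$, and $v(\tau)>1$. If $\tau<r_+$, then $X(r_+)>0$ by \eqref{id1}, and $S(r_+)=W(r_+)>0$. If $\tau\ge r_+$, then $W$ is nondecreasing on $[r_+,\tau]$. Hence $X(\tau)=0$, $S(\tau)=W(\tau)>0$ and $X'(\tau)>0$. In both cases the induction step is complete.

It follows that $X>0$ and $S\ge c$ for large $r$. In particular $yv<0$ there. If $y$ were bounded, then $y$ and $y'$ would decay exponentially, and $S\to0$ by Lemma \ref{ldich}. So $y$ is unbounded, and $\partial_ad>0$ by Lemma \ref{lcross}.

Thus the heights of decaying solutions form a closed discrete set. As $a$ increases through the height of a solution with $j$ zeros, the number of zeros changes from $j$ to $j+1$. Elsewhere it is locally constant. It is $0$ for $a\le\sqrt2$. It tends to infinity with $a$, by Lemma \ref{losc} applied to the limit of $a^{-1}v(r/a;a)$. The conclusion follows.
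\end{proof}

\section{Large heights and proof of Theorem \ref{tfin}}\label{slarge}

For large $\alpha$, the solution of $(Q_\omega)$ is close to a Liouville bubble near the origin. Expansions of this kind go back to \cite{AP}. Finer ones are in \cite{MM,MTV,Ma}, and \cite{MTV} also treats the derivative with respect to the height. We need estimates that are uniform in $\kappa$ and valid up to the radius
\[
r_*:=\alpha^{-20}\kappa^{-1/2}.
\]

\begin{lem}[The bubble]\label{lbubble}
There is $\alpha_0$ such that $u>0$ on $[0,r_*]$ whenever $\alpha\ge\alpha_0$ and $1\le\kappa\le e^{\alpha^2}$. If moreover $\kappa\le e^\alpha$, then at $r=r_*$, with absolute constants,
\begin{equation}\label{exit}
\begin{aligned}
u&=-\tfrac2\alpha\big(\log(\alpha r)+O(1)\big),& ru'&=-\tfrac2\alpha\big(1+O(\alpha^{-2})\big),\\
w&=\tfrac2{\alpha^2}\big(\log(\alpha r)+O(1)\big),& rw'&=\tfrac2{\alpha^2}\big(1+O(\alpha^{-2})\big).
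\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Put $\delta:=\alpha^{-2}$, $T:=\alpha^2/2$ and $\ell:=\log\alpha$. In the variables
\[
\tau:=\log r+T+\log(\alpha/2),\qquad V:=2\alpha(\alpha-u),
\]
the equation reads
\[
V_{\tau\tau}=\Gamma(\tau,V,\delta):=8e^{2\tau}\big(1-\tfrac12\delta V\big)\big(e^{-V+\delta V^2/4}-\kappa e^{-1/\delta}\big).
\]
For $\delta=0$, with $e^{-1/\delta}$ read as $0$, it is solved by $V_0:=2\log(1+e^{2\tau})$. The radius $r_*$ corresponds to $\tau_*=T-19\ell-\log2-\frac12\log\kappa$, and $|\tau_*|\le\alpha^2$. Set
\[
m(\tau):=(1+\tau^2)e^{-|\tau|/2}+\alpha^{-5}e^{-(\tau_*-\tau)/2}.
\]
Then $\int_{-\infty}^{\tau_*}(1+|\tau|)^2m(\tau)\,d\tau\le C$.

\textit{Step 1.} We claim that $|\Gamma|+|\Gamma_V|+|\Gamma_\delta|\le Cm(\tau)$ at all points $(\tau,\widetilde V,\tilde\delta)$ with
\begin{equation}\label{tube}
\tau\le\tau_*,\qquad|\widetilde V-V_0(\tau)|\le1+\delta\ell\tau^+,\qquad0\le\tilde\delta\le\delta .
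\end{equation}
At such points $|\widetilde V|\le C(1+\tau^+)$ and $\delta|\widetilde V|\le C$. The terms containing $\kappa$ are bounded by
\[
C\alpha^4\kappa e^{2\tau-\alpha^2}\le C\alpha^{-34}e^{-2(\tau_*-\tau)}.
\]
The other terms are bounded by $C(1+\widetilde V^2)\exp(2\tau-\widetilde V+\delta\widetilde V^2/4)$. For $\tau\le0$ this is at most $Ce^{2\tau}$. For $0\le\tau\le\tau_*$, write $\widetilde V=4\tau+\sigma$, so that $|\sigma|\le3+\delta\ell\tau$. For large $\alpha$ we have $2\tau+\sigma\ge\tau-3$ and $\delta\sigma^2\le4$. Hence
\[
2\tau-\widetilde V+\frac{\delta\widetilde V^2}4=-(2\tau+\sigma)\Big(1-\frac\tau T\Big)+\frac{\delta\sigma^2}4\le4-\frac12\min\{\tau,T-\tau\}.
\]
Since $(1+\tau^2)e^{-(T-\tau)/2}\le C\alpha^{4-19/2}e^{-(\tau_*-\tau)/2}$ on $[0,\tau_*]$, the claim follows.

\textit{Step 2.} Let $y_{\tau\tau}=qy+h$ on $(-\infty,\tau_1]$, where $\tau_1\le\tau_*$. Assume that $|q|\le Cm$ and $|h|\le C\gamma m$ for some $\gamma>0$, and that $y,y_\tau=O(e^{2\tau})$ at $-\infty$. Then $y(\tau)=\int_{-\infty}^\tau(\tau-s)(qy+h)\,ds$, and $\tau-s\le(1+\tau^+)(1+|s|)$. Gronwall's lemma, applied to $|y|/(1+\tau^+)$, gives
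\[
|y|\le C_1\gamma(1+\tau^+),\qquad|y_\tau|\le C_1\gamma,
\]
with an absolute constant $C_1$.

As long as $V$ satisfies \eqref{tube}, the mean value theorem allows us to take $y=V-V_0$ and $\gamma=\delta$. If $C_1\delta<1$ and $C_1<\ell$, the resulting bound is strictly stronger than \eqref{tube}. So it holds up to $\tau_*$. We may then take $y=V_\delta$, the derivative at fixed $\tau$ and $\kappa$, and $\gamma=1$. Thus, for $\tau\le\tau_*$,
\[
|V-V_0|+\delta|V_\delta|\le C\delta(1+\tau^+),\qquad|(V-V_0)_\tau|+\delta|V_{\delta\tau}|\le C\delta .
\]
In particular $V\le4\tau_*^++C<2\alpha^2$, which means that $u>0$.

\textit{Step 3.} If $\kappa\le e^\alpha$, then $\tau_*\ge T/2$. At $\tau_*$ we therefore have
\begin{gather*}
V=2\alpha^2+4\log(\alpha r)+O(1),\qquad V_\tau=4+O(\delta),\qquad V_{\tau\tau}=O(\alpha^{-5}),\\
V_\delta=O(\alpha^2),\qquad V_{\delta\tau}=O(1).
\end{gather*}
Differentiating $u=\alpha-V/(2\alpha)$ at fixed $r$, we find
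\begin{align*}
w&=1+\tfrac12\delta V-\tfrac12(1+\delta)V_\tau+\delta^2V_\delta,\\
rw'&=\tfrac12\delta V_\tau-\tfrac12(1+\delta)V_{\tau\tau}+\delta^2V_{\delta\tau}.
\end{align*}
Together with $ru'=-V_\tau/(2\alpha)$, these formulas give \eqref{exit}.
\end{proof}

At distances of order $1/\eta$ the bubble is no longer visible. We show that $-u/\eta$ behaves there like a regular solution of height
\[
B(\alpha,\eta):=\frac2{\alpha\eta}\log\frac\alpha\eta .
\]

\begin{lem}[The outer limit]\label{louter}
Let $\alpha_n\to\infty$, and let $\omega_n\ge0$ and $\eta_n>0$ be bounded. Assume that $\omega_n/\eta_n^2\to\mu$ and $B_n:=B(\alpha_n,\eta_n)\to b$, with $\mu,b\in[0,\infty)$. Let $u_n$, $w_n$ correspond to $(\alpha_n,\omega_n)$, and put $h_n:=\eta_nB_n$,
\[
z_n(\rho):=-\frac{u_n(\rho/\eta_n)}{h_n},\qquad y_n(\rho):=\frac{\alpha_nw_n(\rho/\eta_n)}{h_n}.
\]
Then $z_n\to z$ and $y_n\to y$ in $C^1_{loc}(0,\infty)$, where
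\[
z''+\tfrac1\rho z'+b^2z^3-\mu z=0,\qquad y''+\tfrac1\rho y'+(3b^2z^2-\mu)y=0,
\]
$z(0)=y(0)=1$ and $z'(0)=y'(0)=0$. If $z>0$ on $[0,\bar\rho]$, $\bar\rho>0$, then $z_n$ has exactly one zero in $[0,\bar\rho]$ for large $n$.
\end{lem}

\begin{proof}
Let $\Lambda_n:=\log(\alpha_n/\eta_n)\to\infty$. Then $h_n=2\Lambda_n/\alpha_n=\eta_nB_n\to0$. Indeed, the first expression applies along subsequences with $\eta_n\ge c$, and the second along those with $\eta_n\to0$. Hence $z_n''+\frac1\rho z_n'+\Phi_n(z_n)=0$, where
\[
\Phi_n(z):=\eta_n^{-2}z\big(e^{h_n^2z^2}-1-\omega_n\big)\to b^2z^3-\mu z\quad\text{in }C^1_{loc}(\R),
\]
and $y_n$ solves the linearized equation.

At $\rho_n:=\eta_nr_*$, both $z_n$ and $y_n$ have value $(\log(\alpha_nr_*)+O(1))/\Lambda_n$ and derivative $(1+O(\alpha_n^{-2}))/(\rho_n\Lambda_n)$, by \eqref{exit}. Let $p_n$ be the radial harmonic function with the data of $z_n$ at $\rho_n$. We have
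\[
\log(\rho/\rho_n)=\log\rho+\Lambda_n-\log(\alpha_nr_*),\qquad|\log(\alpha_nr_*)|\le19\Lambda_n+O(1).
\]
Therefore, uniformly on $[\rho_n,1]$ and for large $n$,
\[
p_n=1+\frac{\log\rho}{\Lambda_n}+o(1),\qquad\rho p_n'=\frac{1+o(1)}{\Lambda_n},\qquad|p_n|\le20 .
\]
Let $M\ge1$ bound $|\Phi_n|$ on $[-21,21]$, and let $\rho_0:=M^{-1/2}$. From
\[
z_n(\rho)=p_n(\rho)-\int_{\rho_n}^\rho s\log(\rho/s)\,\Phi_n(z_n(s))\,ds
\]
we obtain
\[
|z_n-p_n|\le M\rho^2/4,\qquad\rho|z_n'-p_n'|\le M\rho^2/2\qquad\text{on }[\rho_n,\rho_0].
\]
Thus $(z_n)$ is relatively compact in $C^1_{loc}(0,\rho_0]$. Every limit solves the limit equation and equals $1+O(\rho^2)$ at $0$, so it is $z$. Continuous dependence extends the convergence to $(0,\infty)$. The same argument applies to $y_n$, since $\Phi_n'(z_n)$ is bounded on $[\rho_n,\rho_0]$.

Finally, $z_n<0$ on $[0,\rho_n]$ by Lemma \ref{lbubble}. For large $n$, the last two estimates give $z_n'>0$ on $[\rho_n,1/\Lambda_n]$ and $z_n\ge\frac12$ on $[1/\Lambda_n,\rho_0]$. The assertion on the zeros follows.
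\end{proof}

\begin{prop}[Trapping after one zero]\label{ptrap}
Let $\alpha_n\to\infty$, let $\omega_n>0$ be bounded, and assume $B(\alpha_n,\eps_n)\to0$. Then $u_n$ is trapped and has exactly one zero for large $n$.
\end{prop}

\begin{proof}
Apply Lemma \ref{louter} with $\eta_n=\eps_n$, $\mu=1$ and $b=0$. The limit $z$ is the modified Bessel function $I_0>0$, so $u_n$ has exactly one zero in $[0,1/\eps_n]$. Since $F_\omega(u)=-\frac\omega2u^2+O(u^4)$, we have
\[
\frac{2E(1/\eps_n)}{\omega_nh_n^2}=z_n'(1)^2-z_n(1)^2+O(B_n^2)\to I_0'(1)^2-I_0(1)^2<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfin}]
The first assertion follows from Proposition \ref{ptrap}. Fix $\omega>0$. By Lemma \ref{ldich}, the heights of decaying solutions form a closed set $\mathcal H$, and $\mathcal H\subset[\theta,A]$. At an accumulation point of $\mathcal H$, the analytic function $d(\cdot,\omega)$ vanishes identically nearby. So the set of accumulation points is open and closed in $(0,\infty)$. Being bounded, it is empty, and $\mathcal H$ is finite.
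\end{proof}

\section{Bifurcation from infinity and exact multiplicity}\label{sexact}

\begin{prop}[Limits as $\omega\to0^+$]\label{plimits}
Let $k\ge1$ and $\omega_n\to0^+$. Let $u_n$ be decaying solutions of $(Q_{\omega_n})$ with $k$ zeros and heights $\alpha_n$. Then, along a subsequence, either $\alpha_n/\eps_n\to a_k$, or $\alpha_n\to\infty$ and $B(\alpha_n,\eps_n)\to a_{k-1}$.
\end{prop}

\begin{proof}
We pass to subsequences without mention. By Lemma \ref{losc}, $\alpha_n$ cannot have a limit in $(0,\infty)$.

Assume $\alpha_n\to0$. If $\alpha_n/\eps_n\to\infty$, then $\alpha_n^{-1}u_n(r/\alpha_n)$ converges to a nontrivial solution of $z''+\frac1rz'+z^3=0$, which Lemma \ref{losc} excludes. So $\alpha_n/\eps_n\to a<\infty$, and $a>0$ because $G_{\omega_n}(\alpha_n/\eps_n)>0$. The limit $v(\cdot;a)$ has nonnegative energy, so $a=a_j$ for some $j$. Lemma \ref{lcross} gives $j=k$.

Assume $\alpha_n\to\infty$, and let $B(\alpha_n,\eps_n)\to b\in[0,\infty]$. Proposition \ref{ptrap} excludes $b=0$. If $b=\infty$, choose $\eta_n\in(\eps_n,1)$ with $B(\alpha_n,\eta_n)=1$. Then
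\[
B(\alpha_n,\eps_n)\le\frac{\eta_n}{\eps_n}\Big(1+\log\frac{\eta_n}{\eps_n}\Big),
\]
so $\eps_n/\eta_n\to0$. Lemma \ref{louter} now produces a nontrivial solution of $z''+\frac1\rho z'+z^3=0$, again contradicting Lemma \ref{losc}.

Hence $0<b<\infty$. Lemma \ref{louter} with $\eta_n=\eps_n$ gives $-u_n(\cdot/\eps_n)/\eps_n\to v(\cdot;b)$ in $C^1_{loc}(0,\infty)$. This limit has nonnegative energy, so $b=a_j$ for some $j$. By Lemmas \ref{louter} and \ref{lcross}, $u_n$ has $1+j$ zeros for large $n$. Thus $j=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texact}]
By Proposition \ref{pcubic}, the implicit function theorem applies to $d$ at $(a_k,0)$. For small $\omega>0$ it gives exactly one decaying solution of $(R_\omega)$ with height in a fixed neighborhood of $a_k$. This solution has $k$ zeros, is nondegenerate, and converges to $v_k$. It defines $U_{1,\lambda}$.

For the second solution, take $\rho$, $D$ and $d$ associated with $v_{k-1}$, and write $d_0:=d(\cdot,0)$. Fix $\gamma>0$ so small that, for $|b-a_{k-1}|\le\gamma$, we have $d_0'(b)>0$ and $v(\cdot;b)>0$ on $[0,\rho]$. For small $\omega$, the function $B(\cdot,\eps)$ decreases on $[1,\infty)$ from a large value to $0$. Hence
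\[
J_\omega:=\{\alpha\ge1:|B(\alpha,\eps)-a_{k-1}|\le\gamma\}
\]
is a compact interval, and $\min J_\omega\to\infty$ as $\omega\to0^+$.

For $\alpha\in J_\omega$ put $\tilde v:=-u(\cdot/\eps)/\eps$, which solves the equation in $(R_\omega)$. In the notation of Lemma \ref{louter} with $\eta_n=\eps_n$, we have $\tilde v=B_nz_n$ and $\partial_\alpha\tilde v=-(B_n/\alpha_n)y_n$. The limits satisfy $bz=v(\cdot;b)$ and $y=\partial_bv(\cdot;b)$. Apply that lemma along arbitrary sequences $\omega_n\to0^+$, $\alpha_n\in J_{\omega_n}$. We see that $\Psi_\omega(\alpha):=D(\tilde v(\rho),\tilde v'(\rho),\omega)$ is defined on $J_\omega$ for small $\omega$, and that $\tilde v$ has exactly one zero in $[0,\rho]$. Moreover, with $B=B(\alpha,\eps)$,
\[
\Psi_\omega(\alpha)-d_0(B)\to0,\qquad\frac\alpha B\Psi_\omega'(\alpha)+d_0'(B)\to0
\]
uniformly on $J_\omega$ as $\omega\to0^+$.

Therefore $\Psi_\omega'<0$ on $J_\omega$, and $\Psi_\omega$ has opposite signs at the endpoints. By Lemma \ref{lcross}, $J_\omega$ contains the height of exactly one decaying solution. This solution has $1+(k-1)=k$ zeros and is nondegenerate. It defines $U_{2,\lambda}$.

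By Proposition \ref{plimits}, there is no other $k$-node solution for small $\omega$, and the height $\alpha$ of $U_{2,\lambda}$ satisfies $B(\alpha,\eps)\to a_{k-1}$. With $x:=\alpha/\eps\to\infty$, this reads $2x^{-1}\log x\sim a_{k-1}\eps^2$. Hence $\alpha\sim4|\log\eps|/(a_{k-1}\eps)$. Since $U(\cdot/t)=u(|\cdot|/\eps)$ and $\eps\sim t$, assertions (i) and (ii) follow.
\end{proof}

\section{Bounds on the number of nodes and proof of Theorem \ref{tmain}}\label{sglobal}

\begin{prop}[Nonexistence for large $\omega$]\label{pnon}
If $\omega$ is large enough, then every solution of $(Q_\omega)$ that has a zero is trapped and has no further zero.
\end{prop}

\begin{proof}
Let $\zeta:=\sqrt{\log\kappa}$ be the positive zero of $f=f_\omega$. Let $R$ be the first zero of $u$ and $s:=R|u'(R)|$. Then $\alpha>\theta>\zeta$, and $u$ decreases on $[0,R]$. For large $\omega$, Lemma \ref{lbubble} gives $R>r_*$. Hence $\rho_0:=\eps R\ge\frac12\alpha^{-20}$.

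\textit{Step 1: the flux $s$ is small.} The function $\sigma:=-ru'$ increases while $u>\zeta$ and decreases afterwards on $[0,R]$. While $u>\zeta$ we have $f'(u)\ge2\zeta f(u)$. So $P:=r^2f(u)=r\sigma'>0$ satisfies
\[
r(P-2\sigma+\zeta\sigma^2)'=P\sigma\big(2\zeta-f'(u)/f(u)\big)\le0 .
\]
Thus $\zeta\sigma^2\le2\sigma$ there, and $s\le2/\zeta$. If $\alpha\ge\zeta^4$, then \eqref{exit} applies and gives $u(r_*)<\zeta$, so that $s\le\sigma(r_*)\le3/\alpha$. We use the first bound for $\alpha\le\zeta^4$ and the second for $\alpha\ge\zeta^4$. It follows that $s\log\alpha\to0$ as $\omega\to\infty$, uniformly in $\alpha$. Consequently
\begin{equation}\label{small}
s\big(1+\log(1+2/\rho_0)\big)\to0 .
\end{equation}

\textit{Step 2.} Suppose that $u$ has a second zero or decays. Then $u$ has a critical point beyond $R$ with $E>0$, where $|u|>\theta>1$. So $z(\rho):=-u(\rho/\eps)$ increases from $z(\rho_0)=0$ to $z(\rho_1)=1$ for some $\rho_1$, and $E>0$ in between.

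For $\omega\ge4$ and $0\le z\le1$ we have $-\frac12z^2\le F_\omega(z)/\omega\le-\frac14z^2$. The function $H:=\rho^2\big(\frac12z'^2+F_\omega(z)/\omega\big)$ satisfies $H(\rho_0)=s^2/2$, $H>0$ and $H'\le-\frac12\rho z^2$ on $[\rho_0,\rho_1]$. Therefore
\[
z'\le\frac s\rho+z\quad\text{on }[\rho_0,\rho_1],\qquad\int_{\rho_0}^{\rho_1}\rho z^2\,d\rho\le s^2 .
\]
The first inequality gives $z\le se^2\log(1+2/\rho_0)$ as long as $\rho\le\rho_0+2$. So $\rho_1>\rho_0+2$ by \eqref{small}. On $[\rho_1-1,\rho_1]$ it gives $z'\le s+z$, whence $z\ge e^{-1}-s\ge\frac14$. The second inequality now yields $s\ge\frac14$, contradicting \eqref{small}.
\end{proof}

\begin{prop}[The number of zeros]\label{pcount}
We have $N(\alpha,\omega)\le C(1+1/\omega)$ for all $\alpha,\omega>0$, and $N(1,\omega)\ge c/\omega$ for small $\omega>0$.
\end{prop}

\begin{proof}
For $\omega\ge1$, the upper bound follows from Proposition \ref{pnon}, Theorem \ref{tfin} and the local boundedness of $N$. So let $\omega\le1$, and write $f=f_\omega$, $F=F_\omega$.

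The quantities $|u(1)|$ and $|u'(1)|$, and the number of zeros in $[0,1]$, are bounded independently of $\alpha$ and $\omega$. For bounded $\alpha$ this follows from the energy bound and Sturm's theorem. For large $\alpha$ it follows from Lemma \ref{louter} with $\eta_n=1$.

For $r\ge1$ we use the function
\[
Y:=r^{4/3}\Big[\frac12\Big(u'+\frac u{3r}\Big)^2+F(u)+\frac{u^2}{18r^2}\Big],
\]
which satisfies
\begin{equation}\label{Yprime}
-Y'=\frac{r^{1/3}}3\big(uf(u)-4F(u)\big)+\frac{2u^2}{27r^{5/3}},\qquad uf-4F=\omega u^2+\sum_{i\ge3}\frac{i-2}{i!}u^{2i}.
\end{equation}
Thus $Y\le Y(1)\le C$. As $F(u)\ge\frac14u^4-\frac\omega2u^2$, we get
\begin{equation}\label{amp}
u^2\le2\omega+2\sqrt{Y^+}\,r^{-2/3}.
\end{equation}
On $[1,\eps^{-3}]$, the functions $p:=r^{1/3}u$ and $q:=r^{2/3}u'$ are therefore uniformly bounded. Let $\vartheta$ be a continuous angle with $(p,q)=\sqrt{p^2+q^2}\,(\sin\vartheta,\cos\vartheta)$, and let $\chi:=r^{-2/3}+\omega r^{2/3}$. We have $p'=r^{-1/3}q+\frac p{3r}$ and $q'=-r^{2/3}f(u)-\frac q{3r}$. Hence, on this interval,
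\begin{equation}\label{angle}
Y=\frac{q^2}2+\frac{p^4}4+O(\chi),\qquad\vartheta'=r^{-1/3}\Big(\frac{q^2+p^4}{p^2+q^2}+O(\chi)\Big).
\end{equation}
The zeros of $u$ are the points where $\vartheta\in\pi\mathbb Z$, and $\vartheta'>0$ at these points.

\textit{Upper bound.} By \eqref{angle}, $\vartheta'\le Cr^{-1/3}$, so $u$ has at most $C/\omega$ zeros in $[1,\eps^{-3}]$. For $r\ge\eps^{-3}$, \eqref{amp} and $Y\le C$ give $|u|\le C\eps$ and $|u'|\le C\omega$. Between two consecutive zeros $\max|u|>\theta\ge c\eps$, so the integral of $u^2$ between them is at least $c\eps$. By \eqref{Yprime} we have $Y'\le-\frac\eps3u^2$, so $Y$ drops by at least $c\omega$ from one zero to the next. Since $0<Y\le C$ at the zeros, there are at most $C/\omega$ of them in $[\eps^{-3},\infty)$.

\textit{Lower bound.} Let $\alpha=1$. On $[1,\eps^{-3}]$, \eqref{Yprime} and \eqref{amp} give $-Y'\le Cu^2(r^{-1}+\omega r^{1/3})$. Where $Y\ge\omega^2r^{4/3}$, we also have $u^2\le4\sqrt Y\,r^{-2/3}$. So there is $C_2\ge1$, independent of $\omega$, such that
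\begin{equation}\label{Ylow}
\sqrt{Y(r)}\ge\sqrt{Y(r_0)}-C_2\big(r_0^{-2/3}+\omega r^{2/3}\big)
\end{equation}
whenever the inequality $Y\ge\omega^2r^{4/3}$ holds throughout $[r_0,r]\subset[1,\eps^{-3}]$.

For $\omega=0$, the function $r^2E$ is positive and nondecreasing for $r>0$, and $Y=r^{4/3}E$ at the zeros of $u$. By Lemma \ref{losc}, $\sqrt Y\ge cr^{-1/3}$ at arbitrarily large $r$. Fix $r_0\ge1$ and $\gamma\in(0,1)$ such that $\sqrt{Y(r_0)}-C_2r_0^{-2/3}>3\gamma$ for $\omega=0$. The same inequality holds for small $\omega$.

By \eqref{Ylow} and continuity, $\sqrt Y\ge2\gamma$ for all $r\ge r_0$ with $C_2\omega r^{2/3}\le\gamma$. Choose $r_1$ large and $c_1$ small, both independent of $\omega$. Then \eqref{angle} gives $\frac12q^2+\frac14p^4\ge2\gamma^2$, and hence $\vartheta'\ge cr^{-1/3}$, on $[r_1,c_1\eps^{-3}]$. Integrating, we obtain at least $c/\omega$ zeros for small $\omega$.
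\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Fix $k\ge1$, and let $\mathcal Z_k\subset(0,\infty)^2$ be the set of pairs $(\alpha,\omega)$ that give $k$-node solutions. It is closed by Lemmas \ref{ldich} and \ref{lcross}. Its part over a compact set of frequencies is compact, by Theorem \ref{tfin} and the bound $\alpha>\theta$.

We first note that
\begin{equation}\label{pair}
N(\alpha,\omega)\ge k+1\ \text{ for some }\alpha\quad\Longrightarrow\quad n_k(\lambda)\ge2 .
\end{equation}
This is the argument of Theorem \ref{known}(ii), completed by Lemma \ref{lcross}. The set $\{\alpha:N(\alpha,\omega)\ge k+1\}$ is open and contained in $(\theta,A)$. Its infimum and supremum do not belong to it, and they are not heights of trapped solutions. So each of them gives a decaying solution with some number $j\le k$ of zeros. Nearby solutions have at most $j+1$ zeros, and therefore $j=k$.

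By \eqref{pair} and Proposition \ref{pcount}, $n_k(\lambda)\ge2$ for $1-\lambda\le c/k$. By Proposition \ref{pnon}, $n_k(\lambda)=0$ for small $\lambda$. Hence there is a least $\lambda_k\in(0,1)$ with $n_k(\lambda_k)>0$. A nondegenerate solution at $\lambda_k$ would persist for smaller $\lambda$, by the implicit function theorem applied to $d$. So all $k$-node solutions at $\lambda_k$ are degenerate.

At $\lambda_{k+1}$ some solution has $k+1$ simple zeros, and these persist for slightly smaller $\lambda$. Thus $\lambda_k<\lambda_{k+1}$ by \eqref{pair}. Since $1+1/\omega=1/(1-\lambda)$, Proposition \ref{pcount} gives $k\le C/(1-\lambda_k)$. This proves (i) and (ii).

To prove (iii), fix $\omega_0>0$. The fibre of $\mathcal Z_k$ over $\omega_0$ is finite, and nearby fibres lie in small neighborhoods of its points. Let $(\alpha_*,\omega_0)$ be one of these points. The function $d(\cdot,\omega_0)$ is not identically zero near $\alpha_*$. By the Weierstrass preparation theorem, $\mathcal Z_k$ is locally the real zero set of a monic polynomial in $\alpha$. Its coefficients are real analytic in $\omega$, and all its complex roots tend to $\alpha_*$ as $\omega\to\omega_0$.

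The subdiscriminants of this polynomial are analytic in $\omega$. Hence the number of its distinct complex roots is constant for $\omega\neq\omega_0$ close to $\omega_0$. The nonreal roots come in conjugate pairs. So the number of distinct real roots is constant on each side of $\omega_0$, and has the same parity on both sides.

Summing over the fibre, we find that $n_k$ is locally constant outside a discrete subset of $(0,1)$, and that its parity does not change across this subset. Finally, $n_k=0$ near $\lambda=0$, and $n_k=2$ near $\lambda=1$ by Theorem \ref{texact}. Hence the exceptional set is finite, and $n_k$ is even outside it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi, S.L. Yadava, Nonexistence of nodal solutions of elliptic equations with critical growth in $\R^2$, Trans. Amer. Math. Soc. 332 (1992), 449--458.

\bibitem{AMS} C.O. Alves, M.A.S. Souto, M. Montenegro, Existence of a ground state solution for a nonlinear scalar field equation with critical growth, Calc. Var. Partial Differential Equations 43 (2012), 537--554.

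\bibitem{AP} F.V. Atkinson, L.A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$, Arch. Rational Mech. Anal. 96 (1986), 147--165.

\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris S\'er. I 297 (1983), 307--310.

\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations II, Arch. Rational Mech. Anal. 82 (1983), 347--375.

\bibitem{CZZ} D. Cassani, X. Zhang, R. Zhu, Uniqueness and nondegeneracy of extremals for the Trudinger--Moser inequality in the plane, arXiv:2612.03450.

\bibitem{CGH} C. Cort\'azar, M. Garc\'ia-Huidobro, P. Herreros, Multiplicity results for sign changing bound state solutions of a semilinear equation, arXiv:1505.07132.

\bibitem{CGY} C. Cort\'azar, M. Garc\'ia-Huidobro, C. Yarur, On the uniqueness of sign changing bound state solutions of a semilinear equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 599--621.

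\bibitem{GN} M. Grossi, D. Naimen, Blow-up analysis for nodal radial solutions in Moser--Trudinger critical equations in $\R^2$, arXiv:1706.09223.

\bibitem{KRQU} U. Kaufmann, H. Ramos Quoirin, K. Umezu, Nonnegative solutions of an indefinite sublinear Robin problem I: positivity, exact multiplicity, and existence of a subcontinuum, arXiv:1901.04019.

\bibitem{Kw} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Ma} M. Majdoub, Bound states at Trudinger--Moser growth: obstructions, pairing and bubbling, arXiv:2611.01575.

\bibitem{MM} A. Malchiodi, L. Martinazzi, Critical points of the Moser--Trudinger functional on a disk, J. Eur. Math. Soc. 16 (2014), 893--908.

\bibitem{MTV} L. Martinazzi, P.-D. Thizy, J. V\'etois, Sign-changing blow-up for the Moser--Trudinger equation, arXiv:2104.04959.

\bibitem{MTW} K. McLeod, W.C. Troy, F.B. Weissler, Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros, J. Differential Equations 83 (1990), 368--378.

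\bibitem{Na} D. Naimen, Concentration profile, energy, and weak limits of radial solutions to semilinear elliptic equations with Trudinger--Moser critical nonlinearities, arXiv:2008.09373.

\bibitem{PeS} L.A. Peletier, J. Serrin, Uniqueness of positive solutions of semilinear equations in $\R^n$, Arch. Rational Mech. Anal. 81 (1983), 181--197.

\bibitem{PuS} P. Pucci, J. Serrin, Uniqueness of ground states for quasilinear elliptic operators, Indiana Univ. Math. J. 47 (1998), 501--528.

\bibitem{RS} B. Ruf, F. Sani, Ground states for elliptic equations in $\R^2$ with exponential critical growth, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Ser. 2, 2013, 251--267.

\bibitem{Ta} M. Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$, arXiv:2409.06915.

\bibitem{ZZ} C. Zhang, X. Zhang, Uniqueness of bound states for sublinear elliptic equations, arXiv:2606.17840.

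\end{thebibliography}

\end{document}
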